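\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Adm}{\mathcal A}
\newcommand{\diag}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pim}{Pim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Formally-supported sets and intersections of Hassett divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive-definite integral quadratic form takes the same values, with finitely many exceptions, as a form in at most four variables, and we describe the sets of values that occur in rank at least five. The exceptions matter: recognizing exact value sets is NP-hard, and the number of variables needed can be linear in the largest missing value. We apply this to describe which Hassett divisors can pass through a cubic fourfold. We also show that the intersection of all admissible Hassett divisors has dimension seventeen.
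\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the geometry of a smooth complex cubic fourfold $X$ is controlled by the positive-definite lattice $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$. By Hassett \cite{Has}, the cubics with $\rk A(X)\geq2$ make up a countable union of irreducible divisors $\CC_d$ in the twenty-dimensional moduli space $\CC$, indexed by
$$\HH=\{d\geq8\mid d\equiv0,2\pmod 6\}.$$
The members of $\CC_d$ have an associated polarized K3 surface of degree $d$ when $d$ is \emph{admissible}, that is, not divisible by $4$, by $9$, or by an odd prime $p\equiv2\pmod3$. We write $\Adm\subset\HH$ for the set of admissible discriminants.

These divisors meet far more than a dimension count suggests. Yang and Yu \cite{YY} found that $\ZZ=\bigcap_{d\in\HH}\CC_d$ is nonempty, and Gal and Nuer \cite{GN,GN2} proved that $\dim\ZZ=16$ by exhibiting quaternary forms whose primitive values are exactly $\HH$. This led them to two general questions \cite[\S1]{GN}. Which subsets $S\subset\N$ are \emph{formally-supported}, meaning that they are the image of a positive-definite integral quadratic form? And what is the least rank $r(S)$ of such a form?

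Our main theorem answers both questions up to finite sets, and shows that the number four is not a peculiarity of $\HH$. Write $S\sim S'$ if $S$ and $S'$ differ in finitely many elements. For $a,b,c,m\in\N$ put
$$P(a,b,c;m)=\{n\in\N\mid n\equiv ax^2+by^2+cz^2\pmod m\text{ for some }x,y,z\in\Z\}.$$

\begin{theorem}\label{thm:four}
For $S\subset\N$ the following are equivalent.
\begin{enumerate}
\item $S\sim\im(f)$ for a positive-definite integral form $f$ of rank at least five.
\item $S\sim P(a,b,c;m)$ for some $a,b,c,m\in\N$.
\item $S\sim\im(g)$ for a positive-definite diagonal integral form $g$ of rank four that is isotropic over every $\Q_p$.
\end{enumerate}
No such $S$ agrees up to a finite set with the image of a positive-definite form of smaller rank than four. In particular, every formally-supported set agrees up to a finite set with one of supporting rank at most four.
\end{theorem}

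If the finite discrepancy is not allowed, both answers change completely.

\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}
\item A formally-supported set $S$ containing all integers $\geq N$ has $r(S)\leq2N+3$. For every $N\geq64$ divisible by $32$, there is such a set with $r(S)\geq N/32-2$.
\item It is NP-hard to decide, given a finite set $E\subset\N$ written in unary, whether $\N\setminus E$ is formally-supported.
\end{enumerate}
\end{theorem}

For a cubic fourfold $X$, let $\Sigma(X)=\{d\in\HH\mid[X]\in\CC_d\}$. A version of Theorem~\ref{thm:four} for primitive vectors has the following consequence.

\begin{theorem}\label{thm:cubics}\leavevmode
\begin{enumerate}
\item A set $S\subset\HH$ satisfies $S\sim\Sigma(X)$ for some cubic fourfold $X$ with $\rk A(X)\geq7$ if and only if $S\sim P(a,b,c;m)$ for some $a,b,c,m$.
\item Every $[X]\in\CC$ lies on an irreducible subvariety of dimension at least $15$ that is contained in all but finitely many of the Hassett divisors through $[X]$. This is false with $16$ in place of $15$.
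\end{enumerate}
\end{theorem}

Finally, we compute the dimension exactly, with no divisor omitted, for the cubics that have an associated K3 surface of every possible degree.

\begin{theorem}\label{thm:adm}
The intersection $\bigcap_{d\in\Adm}\CC_d$ of all admissible Hassett divisors has dimension $17$.
\end{theorem}

Here one needs a \emph{ternary} form that represents all of $\Adm$ but misses $2$ and $6$. No effective local-global principle is known in three variables. Instead we move a given representation into the required lattice by three rational rotations of infinite order.

Earlier work on exact value sets includes the classification of two-element exceptional sets \cite{BDM}, the study of finite exceptional sets by Chan and Oh \cite{CO}, and the bounds of Kim and Oh \cite{KO} on the supporting rank of $\{n\geq N\}$. Densities of value sets are studied in \cite{CPRT}. The global input for Theorem~\ref{thm:four} is Tartakowsky's theorem. The local input, Proposition~\ref{prop:local}, is in the spirit of the representation criteria of O'Meara \cite{OM} and Beli \cite{Beli}, but we prove it directly. For almost universal forms, values and primitive values were compared by Earnest and Gunawardana \cite{EG}. Rational isometries of infinite order are an established tool for ternary forms; see for example Oh \cite{Oh}.

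Our results do not count the components of $\ZZ$, and they prove nothing new about rationality. In particular, admissibility should not be read as a rationality criterion: according to \cite{OAI}, the very general member of $\CC_d$ is irrational for all large $d\in\Adm$.

\section{Lattices, images, and the local-global principle}

\subsection{Lattices}
We write $\N=\{1,2,\dots\}$. A \emph{lattice} over $R=\Z$ or $\Z_p$ is a free $R$-module $L$ of finite rank with a quadratic form $Q\colon L\to R$ whose polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate. Lattices over $\Z$ are always positive-definite, and $L_p=L\otimes\Z_p$. We put $\im(L)=Q(L)\setminus\{0\}$, and $\Pim(L)$ is the set of nonzero values of $Q$ on primitive vectors. The form $\sum a_ix_i^2$ is denoted $\diag{a_1,\dots,a_k}$. We write $\mathbb H$ and $\mathbb A$ for the binary forms $xy$ and $x^2+xy+y^2$, and a scalar in front of a form multiplies its values.

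We use the following standard facts \cite[Chapters 4 and 8]{Cas}.
\begin{itemize}
\item For odd $p$, the elements of $1+p\Z_p$ are squares. The squares in $\Z_2^\times$ form the group $1+8\Z_2$.
\item Let $p$ be odd. If $B$ has rank at least $2$ modulo $p$, then $L$ represents all units. If this rank is at least $3$, then $\mathbb H$ is an orthogonal summand, so $L$ primitively represents all of $\Z_p$.
\item A quadratic space over $\Q_p$ is isotropic if it has dimension at least $5$, or dimension $4$ and non-square determinant.
\item Two $\Z_p$-lattices with sufficiently close Gram matrices are isometric.
\item A $\Z_p$-lattice is an orthogonal sum of \emph{blocks} $\diag a$ and, if $p=2$, $2^s\mathbb A$ and $2^s\mathbb H$.
\end{itemize}
The \emph{level} of a block is $\ord_p(a)$, respectively $s$. A block of level $s$ takes its values in $p^s\Z_p$.

\subsection{Large values}

\begin{theorem}[{Tartakowsky; \cite[Chapter 11, Theorem 1.6]{Cas}}]\label{thm:tart}
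Let $L$ be a $\Z$-lattice of rank at least $4$. Every sufficiently large integer that lies in $\Pim(L_p)$ for all $p$ lies in $\Pim(L)$.
\end{theorem}

We recall a well-known consequence.

\begin{corollary}\label{cor:tart}
If $\rk L\geq4$ and every $L_p$ is isotropic, then
$$\im(L)\sim\{n\in\N\mid n\in Q(L_p)\text{ for all }p\}.$$
\end{corollary}
\begin{proof}
Choose isotropic $e,e'\in L_p$ with $e$ primitive and $B(e,e')\neq0$. The vectors $e+ye'$, $y\in p\Z_p$, show that $L_p$ primitively represents $p^{k_p}\Z_p$ for some $k_p$. We can take $k_p=0$ for almost all $p$. So an integer $n$ represented by every $L_p$ has the form $s^2n'$, where $s^2$ divides $\prod p^{k_p}$ and $n'\in\Pim(L_p)$ for all $p$. Apply Theorem~\ref{thm:tart} to $n'$.
\end{proof}

\section{The values of a $p$-adic lattice}

Three coefficients and one exponent determine the values of a $\Z_p$-lattice, however large its rank. The diagonal quaternary case is Lemma~\ref{lem:quaternary} in the appendix, and we reduce to it.

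\begin{proposition}\label{prop:local}
Let $L$ be a $\Z_p$-lattice of rank at least $4$.
\begin{enumerate}
\item There are nonzero $a_1,a_2,a_3\in\Z_p$ and an integer $r\geq\max\ord_p(a_i)$ such that
$$Q(L)=Q(\diag{a_1,a_2,a_3})+p^r\Z_p.$$
\item If $\rk L\geq6$, then $L$ has a primitive sublattice $K$ of rank $5$ with $\Pim(K)=\im(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Split $L$ into blocks, ordered by non-decreasing level. Let $J$ be the first block that either is a multiple of $\mathbb H$ or contains the fourth basis vector. Let $r$ be its level, and let $L'$ be the sum of the earlier blocks. Then $\rk L'\leq3$ and
\begin{equation}\label{eq:upper}
Q(L)\subset Q(L')+p^r\Z_p.
\end{equation}
The vectors of $\mathbb A$ with even second coordinate form a sublattice $\diag{1,3}$. It has the same values as $\mathbb A$, because the rotation of order three permutes the three nonzero vectors modulo $2$ cyclically. Hence $L'$ has a diagonal sublattice $T'$ of the same rank with $Q(T')=Q(L')$, whose coefficients have order at most $r$. Adjoin coefficients $p^r$ to $T'$ to obtain a ternary form $T$. The right side of \eqref{eq:upper} equals $Q(T)+p^r\Z_p$, so for (1) we must show that \eqref{eq:upper} is an equality.

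Suppose that $J=p^r\mathbb H$, with standard basis $e,e'$. For $v\in L'$ and $y\in\Z_p$, the primitive vector $v+e+ye'$ has value $Q(v)+p^ry$. This proves (1). It also proves (2), with $K$ any non-degenerate primitive sublattice of rank $5$ containing $L'\perp J$.

Otherwise $J$ has rank one or equals $2^r\mathbb A\supset2^r\diag{1,3}$, and $L'\perp J$ has rank $4$ or $5$. In each case $L'\perp J$ contains a sublattice $T\perp\diag c$ with $\ord_p(c)=r$. By Lemma~\ref{lem:quaternary}, this sublattice represents all of $Q(T)+p^r\Z_p$, which proves (1). Its saturation $K'$ therefore has $Q(K')=Q(L)$. If $\rk L\geq6$, there is a block after $J$. Choose a primitive vector $e$ in it with $Q(e)\neq0$, and put $K=K'\perp\Z_pe$. Let $x\in Q(L)$. Since $Q(e)\in p^r\Z_p$, part (1) gives $x-Q(e)\in Q(L)=Q(K')$. Thus $x=Q(v+e)$ for some $v\in K'$, and $v+e$ is primitive.
\end{proof}

\section{Supporting rank up to a finite set}

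\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $L$ be a $\Z$-lattice of rank at least $4$ that is isotropic at every prime. We show that $\im(L)$ satisfies (2) and (3). This gives (1)$\Rightarrow$(3)$\Rightarrow$(2).

Let $\Pi$ be the set of primes dividing $2\det B$, so that $Q(L_p)=\Z_p$ for $p\notin\Pi$. For $p\in\Pi$, take $a_{1,p},a_{2,p},a_{3,p}$ and $r_p$ from Proposition~\ref{prop:local}. Choose $a_{4,p}$ of order $r_p$ such that $a_{1,p}a_{2,p}a_{3,p}a_{4,p}$ is not a square. Then $\diag{a_{1,p},\dots,a_{4,p}}$ is isotropic, and by Lemma~\ref{lem:quaternary} it has the same values as $L_p$.

By the Chinese remainder theorem we can choose $a_1,\dots,a_4\in\N$, one after another, so that $a_i/a_{i,p}$ is the square of a unit for every $p\in\Pi$ and no prime outside $\Pi$ divides two of them. Put $g=\diag{a_1,\dots,a_4}$. At a prime $p\notin\Pi$, at least three coefficients are units. Thus at every prime $g$ is isotropic and has the same values as $L$. Corollary~\ref{cor:tart}, applied to $L$ and to $g$, gives
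$$\im(L)\sim P\Bigl(a_1,a_2,a_3;\prod_{p\in\Pi}p^{r_p}\Bigr)\sim\im(g).$$

For (2)$\Rightarrow$(1), Lagrange's theorem shows that $\im\diag{a,b,c,m,m,m,m}\sim P(a,b,c;m)$.

Finally, a positive-definite form of rank at most $3$ is anisotropic at some prime $p$ and misses a square class of $\Q_p^\times$. That class contains infinitely many positive multiples of $m$, and all of these lie in $P(a,b,c;m)$.
\end{proof}

For the geometric applications we need primitive vectors, and the small lattice must lie inside the given one. This costs one more variable.

\begin{theorem}\label{thm:five}
Every $\Z$-lattice $L$ of rank at least $6$ has a primitive sublattice $K$ of rank $5$ with
$$\Pim(K)\sim\Pim(L)\sim\im(L).$$
For $L=\diag{1,1,3,3,9,9}$, no sublattice $K$ of rank at most $4$ has this property.
\end{theorem}
\begin{proof}
Since $\mathrm{SL}_n(\Z)\to\mathrm{SL}_n(\Z/N)$ is surjective, a proper subset of a basis of $(\Z/N)^n$ lifts to a subset of a basis of $\Z^n$. We use this twice.

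Let $\Pi$ be as above. For $p\in\Pi$, let $f_{1,p},\dots,f_{5,p}$ be a basis of the sublattice of $L_p$ given by Proposition~\ref{prop:local}(2). Choose $v_1,v_2,v_3$, part of a basis of $L$, with $v_i$ very close to $f_{i,p}$ for all $p\in\Pi$. Let $\Pi'$ be the finite set of primes outside $\Pi$ that divide $\det(B(v_i,v_j))_{i,j\leq3}$.

For $p\in\Pi'$ the space $L/pL$ is non-degenerate. If we enlarge a degenerate subspace by a vector that is not orthogonal to its radical, the rank of $B$ on it rises by two. So there are $f_{4,p},f_{5,p}\in L/pL$ that span, together with $v_1,v_2,v_3$, a five-dimensional space on which $B$ has rank at least $3$.

Now lift in $L/(\Z v_1+\Z v_2+\Z v_3)$, which has rank at least $3$, and correct by combinations of $v_1,v_2,v_3$. We obtain $v_4,v_5$ that are very close to $f_{4,p},f_{5,p}$ for $p\in\Pi$ and reduce to them for $p\in\Pi'$, and such that $v_1,\dots,v_5$ span a primitive sublattice $K$.

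For $p\in\Pi$, the lattice $K_p$ is isometric to the chosen sublattice, so $\Pim(K_p)=\im(L_p)$. For $p\notin\Pi$, it has $\mathbb H$ as a summand. By Theorem~\ref{thm:tart}, $\Pim(K)$ contains all large elements of $\im(L)$. The first statement follows, as $\Pim(K)\subset\Pim(L)\subset\im(L)$.

Now let $L=\diag{1,1,3,3,9,9}$. Its image is $\N$, because $\diag{1,1,3,3}$ is one of Ramanujan's universal forms. Suppose that $K\subset L$ has rank at most $4$ and $\Pim(K)\sim\N$. Since $K$ represents both nonzero classes modulo $3$, the first two coordinates map it onto $\mathbb F_3^2$. Hence $K_3=U\perp K'$, where $U\cong\diag{1,1}$ and $K'\subset U^\perp\cong3\diag{1,1,3,3}$. A value of $U\perp K'$ that is divisible by $3$ is congruent modulo $9$ to a value of $K'$. So $K'$ represents $3$ and $6$ modulo $9$, and the same reasoning gives $K'\cong\diag{3,3}$. But $\diag{1,1,3,3}$ has no primitive value divisible by $9$, a contradiction.
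\end{proof}

\section{Exact supporting rank}

In this section we prove Theorem~\ref{thm:exact}. By Lagrange's theorem, the form
$$T_N=\diag{N,N+1,\dots,2N-1}\perp\diag{N,N,N,N}$$
has image $\{n\geq N\}$. Both parts of the theorem come from the identity
\begin{equation}\label{eq:par}
Q(v\pm w)=Q(v)+Q(w)\pm B(v,w),
\end{equation}
through which gaps in the image restrict the inner products.

\subsection{Sets of large rank}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
Suppose that $S=\im(L)$ contains all integers $\geq N$. Choose one vector for each element of $S$ below $N$, and let $L'$ be their span. Then $L'\perp T_N$ has image $S$ and rank at most $2N+3$.

For the lower bound, write $N=4n$ with $n=8(k+1)$. Put $a_i=n+2i$ for $1\leq i\leq k$, so that the $a_i$ are even and $n<a_i<5n/4$. Let
$$f=\sum_ia_ix_i^2+\sum_{i<j}x_ix_j,\qquad S=\im(f\perp T_N).$$
We have $f(x)\geq n\sum x_i^2$. So an element of $S$ below $4n$ is a value of $f$ at a vector with one, two or three nonzero entries, all equal to $\pm1$. With two or three entries, the value is odd. Thus the only even elements of $S$ below $4n$ are the $a_i$.

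Let $L$ be any lattice with image $S$, and choose $v_i\in L$ with $Q(v_i)=a_i$. Suppose that $B(v_i,v_j)$ is even for some $i\neq j$. By \eqref{eq:par}, the numbers $Q(v_i\pm v_j)$ are even elements of $S$ whose sum lies strictly between $4n$ and $5n$. Each exceeds $n$, so each is below $4n$, and hence below $5n/4$. This is impossible. Therefore the matrix $(B(v_i,v_j))$ is congruent modulo $2$ to the sum of the identity and the all-ones matrix. Its rank is at least $k-1$, so $\rk L\geq k-1=N/32-2$.
\end{proof}

\subsection{Recognizing formally-supported sets}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
We reduce from the NP-complete problem of $3$-coloring a graph $G$ on the vertices $1,\dots,k$.

Call an integer linear relation \emph{short} if it is nontrivial and the absolute values of its coefficients sum to at most $10$. Choose positive integers $\gamma_0,\dots,\gamma_k$ and $\beta_{i,c}$, for $1\leq i\leq k$ and $1\leq c\leq3$, that satisfy no short relation. At each step only $O(k^9)$ values are excluded, so a greedy choice takes polynomial time and gives numbers of polynomial size. Let $n$ be $100$ times their sum, and put $\alpha_i=n+\gamma_i$. The $\alpha_i$ and $\beta_{i,c}$ satisfy no short relation either, since in such a relation the multiples of $n$ would have to cancel. Define
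\begin{align*}
W_1&=\{\alpha_i\mid0\leq i\leq k\},& F_1&=\{2\alpha_i+2\alpha_j-\alpha_l\mid0\leq i,j,l\leq k,\ i\neq j\},\\
W_2&=\{\alpha_i+\alpha_j\mid1\leq i<j\leq k\},& F_2&=\{\alpha_0+\alpha_i+\alpha_j+\beta_{i,c}+\beta_{j,c}\mid ij\text{ an edge},\ c\leq3\},\\
W_2'&=\{\alpha_0+\alpha_i\pm\beta_{i,c}\mid1\leq i\leq k,\ c\leq3\}.
\end{align*}
The elements of $W_1$, of $W_2\cup W_2'$ and of $F_1\cup F_2$ lie within $n/50$ of $n$, $2n$ and $3n$ respectively. Put
$$S=W_1\cup W_2\cup W_2'\cup\bigl(\{t\geq5n/2\}\setminus(F_1\cup F_2)\bigr).$$
Its complement can be listed in unary in polynomial time. We claim that $S$ is formally-supported if and only if $G$ is $3$-colorable.

Suppose that $S=\im(L)$, and choose $v_i$ with $Q(v_i)=\alpha_i$. For $i<j$, the numbers $Q(v_i\pm v_j)$ lie in $S$ and have sum $2\alpha_i+2\alpha_j$. The smaller one is below $5n/2$. It is not in $W_1$, for then the larger would be in $F_1$. So both are close to $2n$ and lie in $W_2\cup W_2'$. As there is no short relation, each of them involves exactly $\alpha_i$ and $\alpha_j$. Hence $B(v_i,v_j)=0$ if $i\geq1$, and $B(v_0,v_j)=\pm\beta_{j,c(j)}$ for some color $c(j)$. After changing the signs of some $v_j$, all these signs are positive. Then
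$$Q(v_0+v_i+v_j)=\alpha_0+\alpha_i+\alpha_j+\beta_{i,c(i)}+\beta_{j,c(j)}.$$
This number is not in $F_2$, so $c$ is a proper coloring.

Conversely, given a proper coloring $c$, put
$$f=\sum_{i\geq0}\alpha_ix_i^2+\sum_{i\geq1}\beta_{i,c(i)}x_0x_i,$$
so that $f(x)\geq0.99\,n\sum x_i^2$. Form the orthogonal sum of $f$, of $T_{7n/2}$, and of $\diag t$ for every $t\in W_2'$ and every $t\in S$ with $5n/2\leq t<7n/2$. This form represents all of $S$. Each of its nonzero values below $7n/2$ is of one of three kinds:
\begin{itemize}
\item one of the adjoined coefficients $t$;
\item a value of $f$ at a vector with at most two nonzero entries, each $\pm1$;
\item a value of $f$ at a vector with three such entries, or a sum $\alpha_l+t$ with $t\in W_2'$.
\end{itemize}
The first two kinds lie in $S$. A value of the third kind exceeds $5n/2$. It involves either some $\beta_{i,c}$ or three distinct $\alpha_i$ with coefficient one, so it is not in $F_1$. It could lie in $F_2$ only if the two ends of an edge had the same color. So the image is $S$.
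\end{proof}

\section{The admissible subset}

Consider the form
$$q(s,y,z)=\frac{s^2+15z^2}{4}+3y^2$$
on the lattice
$$\Gamma=\{(s,y,z)\in\Z^3\mid s\equiv y\equiv z\pmod2,\ \ s\equiv z\pmod3\}.$$
Writing $s=z+6a$ and $y=z+2b$, we get
\begin{equation}\label{eq:ternary}
q=7z^2+9a^2+12b^2+3za+12zb.
\end{equation}

\begin{theorem}\label{thm:ternary}
The form $2q$ on $\Gamma$ satisfies $\Adm\subset\Pim(2q)\subset\im(2q)\subset\HH$.
\end{theorem}
\begin{proof}
By \eqref{eq:ternary}, $2q\equiv2z^2\pmod6$. A nonzero vector of $\Gamma$ has $q\geq7$ if $z$ is odd, $q\geq15$ if $z$ is even and nonzero, and $q\geq9$ if $z=0$. So $\im(2q)\subset\HH$.

Let $2n\in\Adm$. Then $n>3$, and $n$ or $n/3$ is a product of primes congruent to $1$ modulo $3$. It is classical that such an $n$ equals $u^2+3y_0^2$ with $u,y_0$ coprime \cite[\S2]{Cox}. Both are nonzero, as $n>3$.

We start from the vector $(2u,y_0,0)$, which has value $n$, and move it into $\Gamma$ by isometries of $q$ with entries in $\Z[1/6]$. The result is then automatically primitive in $\Gamma$. Indeed, no prime $\ell\geq5$ divides it, because none divides the starting vector. Neither does $2$ or $3$, because $4\nmid n$ and $9\nmid n$. Each step below applies Lemma~\ref{lem:rotate}.

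\medskip\noindent\textbf{Step 1: making $y$ prime to $3$.}
If $3\nmid y_0$, put $y=y_0$ and $t=0$. Otherwise apply the lemma to $y_0\in\Z[\sqrt{-5}]$, with $p=3$ and $\kappa=2+\sqrt{-5}$. We obtain an element $y+t\sqrt{-5}$ of norm $y_0^2$ that is not divisible by $3$. Since $y^2\equiv t^2\pmod3$, we have $3\nmid y$. In both cases $q(2u,y,2t)=u^2+3(y^2+5t^2)=n$.

\medskip\noindent\textbf{Step 2: the condition at $2$.}
Let $\theta=(1+\sqrt{-15})/2$. Apply the lemma to the nonzero element $u+t\sqrt{-15}\in\Z[\theta]$, with $p=2$ and $\kappa=\theta$. We obtain an element
$$x+z\theta=\frac{s+z\sqrt{-15}}2$$
of the same norm, with $x$ and $z$ not both even. Thus $s\equiv z\pmod2$ and
$$n=q(s,y,z)=x^2+xz+4z^2+3y^2.$$
Recall that $n$ is odd. If $z$ is odd, then $x^2+xz$ is even, so $y$ is odd. If $z$ is even, then $x$ is odd, so $y$ is even. Hence $s\equiv y\equiv z\pmod2$, and still $3\nmid y$.

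\medskip\noindent\textbf{Step 3: the condition at $3$.}
We have $4n=s^2+15z^2+12y^2$. If $3\mid n$, then $3\mid s$ and $1\equiv n/3\equiv y^2-z^2\pmod3$. So $3\mid z$, and the vector lies in $\Gamma$.

Now let $3\nmid n$, so that $3\nmid s$. If $3\nmid z$, then one of $(\pm s,y,z)$ lies in $\Gamma$. So assume that $3\mid z$. As $3\nmid y$, we can change the sign of $y$ to arrange $y\equiv s\pmod3$. Put
$$V=s+3y,\qquad R=s-4y,\qquad\zeta=\frac{R+z\sqrt{-35}}2.$$
Expanding gives
\begin{equation}\label{eq:seven}
7q(s,y,z)=V^2+3\zeta\bar\zeta.
\end{equation}
The element $\zeta$ is $3$ times an algebraic integer. It is nonzero, because $V$ is even and $7n$ is odd.

Let $\kappa=(-1+\sqrt{-35})/2$. By \eqref{eq:seven}, fixing $V$ and multiplying $\zeta$ by $\kappa/3$ is an isometry of $q$. In coordinates it is
$$(s,y,z)\longmapsto\Bigl(s-\frac{R+5z}2,\ y+\frac{R+5z}6,\ \frac{R-z}6\Bigr),$$
so it lies in $\mathrm{GL}_3(\Z[1/6])$. By the lemma with $p=3$, some positive or negative power of it takes $\zeta$ to an algebraic integer $\zeta'=(R'+z'\sqrt{-35})/2$ that is not divisible by $3$. Let $(s',y',z')$ be the resulting vector.

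Then $y'=(V-R')/7$ lies in both $\Z[1/7]$ and $\Z[1/6]$, so it is an integer, and so is $s'=V-3y'$. Since $V$ is even, $s'\equiv y'\equiv R'\equiv z'\pmod2$. The norm of $\zeta'$ is divisible by $3$, so $R'^2\equiv z'^2\pmod3$, and therefore $3\nmid z'$. Also $3\nmid s'$, because $3\nmid n$. Thus one of $(\pm s',y',z')$ lies in $\Gamma$.
\end{proof}

\section{Lattice polarizable cubic fourfolds}

\subsection{Definitions}
Let $M$ be a free $\Z$-module with a positive-definite integral symmetric bilinear form. Following \cite{YY}, an element $\mathfrak o\in M$ is \emph{distinguished} if $(\mathfrak o,\mathfrak o)=3$ and $\mathfrak o^\perp$ is even. A \emph{root} is a vector with $(v,v)=2$. Following \cite{GN}, let $D(M)$ be $M/\Z\mathfrak o$ with the quadratic form $3(v,v)-(v,\mathfrak o)^2$. Its isometry class does not depend on $\mathfrak o$ \cite[Lemma 4.8]{YY}.

For a cubic fourfold $X$, the square $h^2$ of the hyperplane class is distinguished in $A(X)$, and $A(X)$ has no roots \cite{Voi,Has}. The definition of $\CC_d$ says that
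\begin{equation}\label{eq:sigma}
\Sigma(X)=\Pim D(A(X)).
\end{equation}
Let $\CC_M\subset\CC$ be the locus of cubics for which $M$ embeds primitively in $A(X)$ with image containing $h^2$. We need two known results.

\begin{theorem}[{\cite[Theorem 5.1]{YY}}]\label{thm:YY}
If $2\leq\rk M\leq10$ and $M$ has a distinguished element and no roots, then $\CC_M$ is a nonempty irreducible closed subvariety of dimension $21-\rk M$.
\end{theorem}

\begin{proposition}[{\cite[Proposition 3.3]{GN}}]\label{prop:GN}
Let $L$ be a $\Z$-lattice such that $B$ takes even values and $\im(L)\subset\HH$. Then $L\cong D(M)$ for some $M$ with a distinguished element and no roots.
\end{proposition}

\subsection{Very general members}

\begin{lemma}\label{lem:general}
Let $1\leq k\leq9$.
\begin{enumerate}
\item If $W\subset\CC$ is an irreducible subvariety of dimension at least $20-k$, then its very general member $X'$ has $\rk D(A(X'))\leq k$. Moreover, for each $[X]\in W$, the lattice $D(A(X'))$ embeds in $D(A(X))$.
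\item If $L$ is as in Proposition~\ref{prop:GN} and has rank $k$, then there is an irreducible subvariety of dimension $20-k$ that is contained in $\CC_d$ for every $d\in\Pim(L)$, and whose very general member $X$ has $D(A(X))\cong L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:YY}, the cubics with $\rk A(X)\geq k+2$ lie on countably many subvarieties of dimension $19-k$. This gives the bound in (1). For the embedding, trivialize the cohomology on a local branch of $W$ at $X$. A class of type $(2,2)$ at a very general point is of that type on the whole branch. For (2), take $\CC_M$ with $D(M)\cong L$, and use (1) and \eqref{eq:sigma}.
\end{proof}

\section{Dimensions of intersections}

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
(1) If $\rk A(X)\geq7$, then $\Sigma(X)\sim\im D(A(X))$ by \eqref{eq:sigma} and Theorem~\ref{thm:five}. Theorem~\ref{thm:four} now gives $\Sigma(X)\sim P(a,b,c;m)$.

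Conversely, let $S\subset\HH$ with $S\sim P=P(a,b,c;m)$. Since $P$ is periodic, all its elements are congruent to $0$ or $2$ modulo $6$. After adding multiples of $m$, we may assume that $a,b,c\geq8$. Put
$$L=\diag{a,b,c}\perp m\diag{17,41,73,89}.$$
Its nonzero values lie in $P$ and are at least $8$, so $\im(L)\subset\HH$. The form $\diag{17,41,73,89}$ represents all of $\Z_p$ for every $p$: it is a sum of four squares over $\Z_2$, and has at least three unit coefficients at each odd prime. Hence $\Pim(L)\sim\im(L)\sim P$ by Theorem~\ref{thm:five} and Corollary~\ref{cor:tart}. Lemma~\ref{lem:general}(2) supplies the cubic.

(2) If $\rk A(X)=1$, take $\CC$ itself. If $2\leq\rk A(X)\leq6$, take $\CC_{A(X)}$. Otherwise let $K\subset D(A(X))$ be given by Theorem~\ref{thm:five}, and let $M\subset A(X)$ be its preimage. Then $M$ is primitive of rank $6$, contains $h^2$, and has no roots. So $\CC_M$ is irreducible of dimension $15$ and contains $[X]$. It lies in $\CC_d$ for all $d\in\Pim(K)$, and $\Pim(K)\sim\Sigma(X)$.

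For sharpness, use Lemma~\ref{lem:general}(2) to choose $X$ with $D(A(X))\cong12\diag{1,1,3,3,9,9}$. Suppose that an irreducible subvariety through $[X]$ of dimension at least $16$ were contained in all but finitely many $\CC_d$ with $d\in\Sigma(X)$. By Lemma~\ref{lem:general}(1), there would be a sublattice $K\subset D(A(X))$ of rank at most $4$ with $\Pim(K)\sim\Sigma(X)$. This contradicts the second part of Theorem~\ref{thm:five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
By Theorem~\ref{thm:ternary} and Lemma~\ref{lem:general}(2), the intersection contains a subvariety of dimension $17$. Explicitly, it is $\CC_M$ for
$$M=\begin{pmatrix}3&1&0&0\\1&5&1&4\\0&1&6&0\\0&4&0&8\end{pmatrix}.$$

Suppose that the intersection has a component of dimension at least $18$, with very general member $X$. By Lemma~\ref{lem:general}(1), $g=\frac12D(A(X))$ is an integral form of rank at most $2$. It represents every prime $p\equiv1\pmod3$, so it is a primitive binary form. Let $\Delta<0$ be its discriminant. All but finitely many of these primes split in $\Q(\sqrt\Delta)$, so $\Q(\sqrt\Delta)=\Q(\sqrt{-3})$ by Dirichlet's theorem.

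The principal form of discriminant $\Delta$ represents infinitely many primes \cite[Theorem 9.12]{Cox}, and hence some prime $p\equiv1\pmod3$. Two primitive binary forms of the same discriminant that represent the same odd prime are $\mathrm{GL}_2(\Z)$-equivalent. Therefore $g$ represents $1$. This gives $2\in\Sigma(X)$, which is impossible.
\end{proof}

\section{Appendix: Two arithmetic lemmas}

In the first lemma the coefficients may lie in $\Q_p$, while the variables range over $\Z_p$.

\begin{lemma}\label{lem:quaternary}
Let $T=\diag{a_1,a_2,a_3}$ and $K=T\perp\diag c$, where $\ord_p(a_i)\leq\ord_p(c)=r<\infty$ for all $i$. Then $Q(K)=Q(T)+p^r\Z_p$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear. After scaling, we may assume that $r=1$. Multiplying the variables by powers of $p$ gives a sublattice $\diag{b_1,b_2,b_3,c}\subset K$ with $\ord_p(b_i)\in\{0,1\}$. It suffices to prove that
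\begin{enumerate}
\item[(a)] $p\Z_p\subset Q(K)$;
\item[(b)] $t+p\Z_p\subset Q(K)$ for every $t\in Q(T)$ with $\ord_p(t)\leq0$.
\end{enumerate}

\noindent\textbf{Case 1: $p$ odd.}
If three of $b_1,b_2,b_3,c$ have the same order, then $K$ contains $\mathbb H$ or $p\mathbb H$. Otherwise two have order $0$ and two have order $1$, so $K$ represents every element of order $0$ or $1$. Either way (a) holds. In (b), every element of $t+p\Z_p$ is $t$ times the square of a unit.

\medskip\noindent\textbf{Case 2: $p=2$.}
We first show:
\begin{enumerate}
\item[$(*)$] if $u$ is a unit and $b,b',b''$ have order $0$ or $1$, then $\diag{u,b,b',b''}$ represents every unit.
\end{enumerate}
It is enough to reach each odd class modulo $8$. If $b,b',b''$ all have order $1$, their subset sums cover the even classes modulo $8$. If, say, $b$ is a unit and $b'$ has order $1$, use $u+\{0,4b\}+\{0,b'\}$. If all three are units, then both odd classes modulo $4$ occur among $u$, $b$, $b'$ and $u+b+b'$, and we add $0$ or $4b''$. This proves $(*)$.

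For (a), it suffices to represent the elements of order $1$ and of order $2$. The form $\frac12K$ has the unit coefficient $c/2$, so it has a sublattice as in $(*)$. This gives the elements of order $1$. If some $b_i$ is a unit, then $K$ represents all units by $(*)$, and hence all elements of order $2$. Otherwise $b_i=2u_i$ with units $u_i$, and we may assume that $u_1\equiv u_2\pmod4$. Then $u_1x^2+u_2+4u_3y^2$, with $x\in\Z_2^\times$ and $y\in\{0,1\}$, covers $2+4\Z_2$. Multiplying by $2$ gives the elements of order $2$.

For (b), write $t=\sum a_it_i^2$, and let $\mu\leq0$ be the least order of the three terms. Multiplying the corresponding $t_i$ by units shows that $t+2^{\mu+3}\Z_2\subset Q(T)$. If $\mu\leq-1$, then $t+4\Z_2\subset Q(T)$, and adding $0$ or $c$ gives $t+2\Z_2\subset Q(K)$. If $\mu=0$, then $t$ is a unit and some $a_i$ has even order. In that case $b_i$ is a unit, and $(*)$ applies.
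\end{proof}

\begin{lemma}\label{lem:rotate}
Let $\mathcal O$ be the ring of integers of an imaginary quadratic field, let $p$ be a prime that splits in $\mathcal O$, and let $\kappa\in\mathcal O\setminus p\mathcal O$ have norm $p^2$. For every nonzero $\xi\in\mathcal O$ there is $j\in\Z$ such that $(\kappa/p)^j\xi\in\mathcal O\setminus p\mathcal O$.
\end{lemma}
\begin{proof}
We can write $p\mathcal O=\mathfrak p\bar{\mathfrak p}$ with $\kappa\mathcal O=\mathfrak p^2$. Then $\kappa/p$ generates $\mathfrak p\bar{\mathfrak p}^{-1}$. Take $j=\ord_{\bar{\mathfrak p}}(\xi)$.
\end{proof}

\end{document}
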